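\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ab}{\mathfrak a}
\newcommand{\rr}{\mathfrak r}
\newcommand{\s}{\mathfrak{sl}(2)}
\newcommand{\noi}{\noindent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\bf A short proof of the classification of finite-dimensional Lie subalgebras of the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noi
We give a short, elementary proof of the theorem of Rausch de Traubenberg, Slupinski and Tanas\u{a} which lists the isomorphism types of finite-dimensional Lie subalgebras of the complex Weyl algebra $A_1$. The proof rests on one lemma, obtained by comparing leading terms: a non-zero derivation of the centraliser of an operator of positive order shifts the orders of all non-scalar elements by the same amount. No structure theory of $A_1$ is assumed, not even the commutativity of centralisers.
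\end{abstract}

\section{Introduction}

Let $A_1$ be the Weyl algebra, that is, the unital associative $\CC$-algebra with generators $p,q$ and defining relation $pq-qp=1$. We regard it as a Lie algebra under the commutator. In \cite{SZ}, A.~Simoni and F.~Zaccaria showed that its non-zero semi-simple Lie subalgebras are all copies of $\s$. In \cite{RST} (see also the thesis \cite{T}), M.~Rausch de Traubenberg, M.~J.~Slupinski and A.~Tanas\u{a} determined all its finite-dimensional Lie subalgebras up to isomorphism. The same question has recently been studied for the skew-hermitian Weyl algebra \cite{HGBZB} and for the enveloping algebra of $\s$ \cite{Heib}.

The purpose of this article is to give a simpler proof of the classification, Theorem 1.1 of \cite{RST} (see Theorems \ref{nonsolvable} and \ref{solvable} below).

\begin{theorem}
\label{main}
Up to isomorphism, the finite-dimensional non-abelian Lie subalgebras of $A_1$ are exactly the following:
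\[
\begin{array}{llll}
1) & \s, & 4) & {\cal L}_n\ \ (n\ge 2),\\
2) & \s\times\CC, & 5) & \tilde{\cal L}_n\ \ (n\ge 2),\\
3) & \s\ltimes{\cal H}_3,\qquad & 6) & \rr(i_1,\dots,i_n)\ \ (\mbox{integers } 0\le i_1<\dots<i_n,\ i_n>0).
\end{array}
\]
\end{theorem}

\noi
These Lie algebras are defined in section 3. The indices in 6) are called positive in \cite{RST}, but the value $0$ is allowed there too (see example E8 of that paper).

The proof in \cite{RST}, the only earlier one known to us, has four parts: non-solvable algebras, nilpotent algebras, and two kinds of solvable non-nilpotent algebras. It uses the commutativity of centralisers in $A_1$ \cite{Amitsur,Dixmier} throughout. The last two parts also rely on J.~Dixmier's partition of $A_1$ and his theorem on generalised eigenvectors \cite{Dixmier}, on the theorems of Dixmier and A.~Joseph on the spectrum of a semi-simple element \cite{Dixmier,Joseph}, on the algebraic dependence of commuting elements, and on a structure theorem for filiform Lie algebras with a diagonalisable derivation.

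We assume none of these results. What we need to know about centralisers follows from Lemma \ref{shift}, which is proved from the relation $pq-qp=1$. All solvable algebras, nilpotent or not, are then treated together: such an algebra $\g$ contains a non-scalar $x$ with $[x,\g]\subseteq\CC+\CC x$, and the three possibilities for $[x,\g]$ give the families 4), 5) and 6). From Lie theory we use only the theorems of Lie and Levi and textbook facts about $\s$.

Several of the ideas have appeared before. Lemma \ref{leading} and the sorting of orders into residue classes are classical (see S.~A.~Amitsur \cite{Amitsur}). The work closest to section 2 is that of J.~A.~Guccione, J.~J.~Guccione and C.~Valqui, who proved Lemma \ref{shift} for another degree function and deduced Proposition \ref{centraliser}(ii) from it (\cite{GGV}, 2.9--2.11). We keep their idea of comparing powers of an element with powers of one whose shift is maximal. The version given here is shorter, and it yields the commutativity of the centraliser, which they take as known. The bound on highest weights in subsection 4.1 is the argument of \cite{RST}, 4.6--4.7. The first step of subsection 4.2 adapts, by working modulo scalars, a step of I.~V.~Arzhantsev, E.~A.~Makedonskii and A.~P.~Petravchuk (\cite{AMP}, Proposition 2). Our contribution is the reduction of the whole classification to this one lemma.

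Section 2 contains the lemma and its three consequences. Section 3 exhibits the Lie algebras of Theorem \ref{main} inside $A_1$, and section 4 shows that there are no others.

\section{Properties of the Weyl algebra and of its centralisers}

In this section we recall how leading terms behave in $A_1$ and apply this to derivations of centralisers. We write $\langle\dots\rangle$ for linear span, $\ad(a)$ for the derivation $b\mapsto[a,b]$, and $C(x)=\{a\in A_1:[x,a]=0\}$ for the centraliser of $x$, which is an associative subalgebra.

\subsection{Basic properties}

\begin{definition}
A non-zero $a\in A_1$ has a unique expression $\sum_{i=0}^m f_i(q)p^i$ with polynomials $f_i$ and $f_m\ne0$. Its order is $\ord a=m$ and its symbol is the commutative polynomial $\sigma(a)=f_m(q)\xi^m\in\CC[q,\xi]$. We set $\ord 0=-\infty$.
\end{definition}

\noi
The first two properties below come from the rule $p^mg(q)=g(q)p^m+mg'(q)p^{m-1}+\cdots$.
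\begin{enumerate}
\item[{\bf P1}] For non-zero $a,b$ we have $\sigma(ab)=\sigma(a)\sigma(b)$, and so $\ord ab=\ord a+\ord b$.
\item[{\bf P2}] If $\sigma(a)=f\xi^m$ and $\sigma(b)=g\xi^n$ with $m>0$, the coefficient of $p^{m+n-1}$ in $[a,b]$ is $mfg'-nf'g$.
\item[{\bf P3}] If $[x,y]=1$, then $p\mapsto x$, $q\mapsto y$ defines an algebra endomorphism of $A_1$. It is injective, because repeated brackets with $p$ and $q$ turn any non-zero element of an ideal into a non-zero scalar.
\item[{\bf P4}] The automorphism $p\mapsto -q$, $q\mapsto p$ sends each non-scalar element of order $0$ to an element of positive order.
\end{enumerate}

\begin{lemma}
\label{leading}
Let $x\in A_1$ have order $m>0$.
\begin{enumerate}
\item[(i)] If $a,b\in C(x)$ have the same order $n\ge0$, then $\ord(a-cb)<n$ for some $c\in\CC^*$. In particular (take $b=1$), the elements of order $0$ in $C(x)$ are scalars.
\item[(ii)] Let $B\subset C(x)\setminus\{0\}$ contain exactly one element of each order that occurs in $C(x)\setminus\{0\}$. Then, for every $n$, the elements of $B$ of order at most $n$ form a basis of $C_n(x)=\{a\in C(x):\ord a\le n\}$.
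\end{enumerate}
\end{lemma}
{\bf Proof:} Write $\sigma(x)=f\xi^m$. By {\bf P2}, the leading coefficients of $a$ and $b$ both satisfy $g'/g=nf'/(mf)$, so their quotient is constant. This proves (i). In (ii), the elements are independent because their orders are distinct, and they span by (i) and induction on $n$. QED

\subsection{Derivations of a centraliser}

\begin{lemma}
\label{shift}
Let $x\in A_1$ have order $m>0$ and let $D$ be a non-zero derivation of the associative $\CC$-algebra $C(x)$. There is an integer $d$ such that
\[
\ord Da=\ord a+d\qquad\mbox{for all } a\in C(x)\setminus\CC .
\]
In particular, the kernel of $D$ is $\CC$.
\end{lemma}
{\bf Proof:} For non-zero $a\in C(x)$ put $\delta(a)=\ord Da-\ord a\in\ZZ\cup\{-\infty\}$. The Leibniz rule and {\bf P1} give
\begin{equation}
\label{delta}
\delta(ab)\le\max\{\delta(a),\delta(b)\},\qquad \delta(a^k)=\delta(a)\quad(k\ge1).
\end{equation}
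For the equality, note that if $Da\neq0$ the $k$ terms $a^i(Da)a^{k-1-i}$ of $D(a^k)$ all have the same symbol, so their leading terms do not cancel.

We first show that $\delta$ is bounded above. For each residue class modulo $m$ which contains the order of some non-zero element of $C(x)$, choose such an element $b_j$ of least order. Lemma \ref{leading}(ii) applies to the set $B$ of products $x^ib_j$, $i\ge0$. Let $M$ be an integer bounding $\delta(x)$ and the finitely many $\delta(b_j)$ from above. By (\ref{delta}), $\delta\le M$ on $B$. An element of order $n$ is a combination of elements of $B$ of order at most $n$, so $\delta\le M$ everywhere.

Since $D\ne0$, the function $\delta$ therefore has a maximum $d\in\ZZ$, attained at some non-scalar $b$. Let $a\in C(x)\setminus\CC$, $k=\ord a$ and $l=\ord b$. By Lemma \ref{leading}(i), $k$ and $l$ are positive and
\[
a^l=c\,b^k+r\qquad\mbox{with } c\in\CC^*,\ r\in C(x),\ \ord r<kl .
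\]
Now $\ord D(b^k)=kl+d$ by (\ref{delta}), whereas $\ord Dr<kl+d$ by the maximality of $d$. Hence $\ord D(a^l)=kl+d$, and $\delta(a)=\delta(a^l)=d$. QED

\begin{proposition}
\label{centraliser}
Let $x\in A_1\setminus\CC$.
\begin{enumerate}
\item[(i)] $C(x)$ is commutative.
\item[(ii)] If $[x,y]=1$ for some $y\in A_1$, then $C(x)=\CC[x]$.
\item[(iii)] If $[h,x]=\lambda x$ with $h\in A_1$ and $\lambda\in\CC^*$, then $\ad(h)$ restricts to a diagonalisable operator on $C(x)$. The eigenspaces of this operator are one-dimensional and its eigenvalues are non-negative rational multiples of $\lambda$.
\end{enumerate}
\end{proposition}
{\bf Proof:} By {\bf P4} we may assume that $m=\ord x>0$.

(i): For $a\in C(x)$, the derivation $\ad(a)$ of $C(x)$ kills the non-scalar element $x$. By Lemma \ref{shift} it is zero.

For the other two parts let $D=\ad(y)$ and $D=\ad(h)$ respectively. In both cases $Dx$ is a non-zero element of $\CC[x]$. Applying $D$ to $[x,a]=0$ gives $[x,Da]=-[Dx,a]=0$ for $a\in C(x)$. Thus $D$ restricts to a non-zero derivation of $C(x)$, and Lemma \ref{shift} holds with $d=\ord Dx-m$.

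(ii): Here $d=-m$. If the order of a non-zero $a\in C(x)$ were not divisible by $m$, then $Da$ would be a non-zero element of smaller order with the same property, and so on indefinitely. Hence all orders are multiples of $m$, and the powers of $x$ span $C(x)$ by Lemma \ref{leading}(ii).

(iii): Here $d=0$, so $D$ preserves each $C_n(x)$. Let $a\in C(x)$ have order $n$. By Lemma \ref{leading}(i) there are scalars $\mu$ and $c$ such that $\ord(Da-\mu a)<n$ and $\ord(a^m-cx^n)<mn$. Modulo elements of order less than $mn$,
\[
m\mu\,a^m\equiv D(a^m)\equiv D(cx^n)=n\lambda\,cx^n\equiv n\lambda\,a^m ,
\]
and so $\mu=n\lambda/m$. In a basis as in Lemma \ref{leading}(ii), $D$ is therefore triangular, and its diagonal entries are the pairwise distinct numbers $n\lambda/m$. The assertion follows on each finite-dimensional space $C_n(x)$, and hence on their union. QED

\section{Examples of Lie subalgebras of $A_1$}

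In this section we define the Lie algebras of Theorem \ref{main} by their realisations in $A_1$, taken from section 3 of \cite{RST}. This also proves that they all occur.

\begin{enumerate}
\item[{\bf E1}] An {\it $\s$ triplet} consists of non-zero elements $X,Y,H$ with $[H,X]=2X$, $[H,Y]=-2Y$ and $[X,Y]=H$. An example is
\[
X_0=-\tfrac12q^2,\qquad Y_0=\tfrac12p^2,\qquad H_0=pq-\tfrac12 .
\]
Thus $\langle X_0,Y_0,H_0\rangle\cong\s$.
\item[{\bf E2}] Adjoining the scalars gives $\langle X_0,Y_0,H_0,1\rangle\cong\s\times\CC$.
\item[{\bf E3}] The Heisenberg algebra is ${\cal H}_3=\langle q,p,1\rangle$, and $\s\ltimes{\cal H}_3=\langle X_0,Y_0,H_0,q,p,1\rangle$. Here $\langle q,p\rangle$ is the two-dimensional irreducible $\s$-module, with highest weight vector $q$ and $[Y_0,q]=p$.
\item[{\bf E4}] For $n\ge2$, ${\cal L}_n=\langle q,1,p,\dots,p^{n-1}\rangle$.
\item[{\bf E5}] For $n\ge2$, $\tilde{\cal L}_n=\langle pq,q,1,p,\dots,p^{n-1}\rangle$.
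\item[{\bf E6}] For integers $0\le i_1<\dots<i_n$ with $i_n>0$, $\rr(i_1,\dots,i_n)=\langle pq,p^{i_1},\dots,p^{i_n}\rangle$.
\end{enumerate}

\noi
The last three are non-abelian solvable Lie algebras, since
\[
[p^i,q]=ip^{i-1},\qquad [pq,p^i]=-ip^i,\qquad [pq,q]=q .
\]

\section{Classification of the finite-dimensional Lie subalgebras of $A_1$}

In this section we deduce from Proposition \ref{centraliser} that the list of section 3 is complete. We use three textbook facts about finite-dimensional complex Lie algebras and their finite-dimensional modules (see \cite{Jacobson}, Chapters II--IV).
\begin{enumerate}
\item[{\bf L1}] A non-solvable Lie algebra has a non-zero semi-simple subalgebra (Levi's theorem), and hence contains an $\s$ triplet.
\item[{\bf L2}] Every $\s$-module is a direct sum of irreducible modules $V_k$, $k=0,1,2,\dots$. The weights of $V_k$, that is, the eigenvalues of $H$, are $k,k-2,\dots,-k$, each with multiplicity one. The kernel of $X$ in $V_k$ is the line of weight $k$.
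\item[{\bf L3}] A solvable Lie algebra has a common eigenvector in every non-zero module (Lie's theorem).
\end{enumerate}

\subsection{Non-solvable Lie algebras}

\begin{theorem}
\label{nonsolvable}
A finite-dimensional non-solvable Lie subalgebra $\g\subset A_1$ is isomorphic to $\s$, $\s\times\CC$ or $\s\ltimes{\cal H}_3$.
\end{theorem}
{\bf Proof:} Choose an $\s$ triplet $X,Y,H$ in $\g$ and decompose $\g$ into irreducible modules under ${\mathfrak s}=\langle X,Y,H\rangle$. Highest weight vectors are eigenvectors of $\ad(H)$ in $C(X)$. By Proposition \ref{centraliser}(iii), each $V_k$ therefore occurs at most once, and the elements of weight $0$ in $C(X)$ are the multiples of $1$. In particular the copy of $V_2$ is $\mathfrak s$, and the copy of $V_0$, if there is one, is $\CC$.

Let $v\in\g$ be a highest weight vector of weight $k>0$ and put $w=[Y,v]$. Then $v$ is not a scalar, $X\in C(v)$ and $[X,w]=kv\ne0$. Since $C(v)$ is commutative, $w\notin C(v)$. Thus $[w,v]$ is a non-zero element of $\g$ of weight $2k-2$. When $k$ is the largest weight of $\g$ this gives $2k-2\le k$, so only $V_0$, $V_1$ and $V_2$ can occur.

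If $V_1$ does not occur, then $\g$ is $\mathfrak s$ or ${\mathfrak s}\oplus\CC$. If it does, take $v,w$ as above with $k=1$. Then $[w,v]$ has weight $0$ and $[X,[w,v]]=[v,v]=0$, so $[w,v]$ is a non-zero scalar. Rescaling $v$, and with it $w$, we may assume that $[w,v]=1$. Now $X,Y,H,v,w,1$ is a basis of $\g$ with the same brackets as the basis $X_0,Y_0,H_0,q,p,1$ of {\bf E3}. QED

\subsection{Solvable Lie algebras}

\begin{theorem}
\label{solvable}
A finite-dimensional solvable non-abelian Lie subalgebra $\g\subset A_1$ is isomorphic to an ${\cal L}_n$, an $\tilde{\cal L}_n$ or an $\rr(i_1,\dots,i_n)$.
\end{theorem}
{\bf Proof:} Applying {\bf L3} to the non-zero $\g$-module $\g/(\g\cap\CC)$, we find $x\in\g\setminus\CC$ such that
\[
U=[x,\g]\subseteq\langle1,x\rangle .
\]
The kernel of the surjection $\ad(x):\g\to U$ is $\ab=\g\cap C(x)$. It is abelian by Proposition \ref{centraliser}(i), so $\ab\ne\g$ and $U\ne\{0\}$.

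\medskip\noi
{\it Case 1: $1\notin U$.} Then $U=\langle x+\beta\rangle$ for some $\beta\in\CC$. As $U\subseteq\g$, we may replace $x$ by $x+\beta$, which changes neither $U$ nor $\ab$. Thus $\g=\langle h\rangle\oplus\ab$ with $[h,x]=-x$. By Proposition \ref{centraliser}(iii), $\ad(h)$ preserves $\ab$, and $\ab$ has a basis $a_1,\dots,a_n$ such that
\[
[h,a_k]=-\frac{i_k}{N}\,a_k
\]
for integers $N>0$ and $0\le i_1<\dots<i_n$. Since $x\in\ab$ we have $i_n>0$. The map $Nh\mapsto pq$, $a_k\mapsto p^{i_k}$ is an isomorphism from $\g$ onto $\rr(i_1,\dots,i_n)$.

\medskip\noi
{\it Case 2: $1\in U$.} Choose $y\in\g$ with $[x,y]=1$. By Proposition \ref{centraliser}(ii), $C(x)=\CC[x]$. Since $[F(x),y]=F'(x)$ for every polynomial $F$, the finite-dimensional space $\ab=\g\cap\CC[x]$ is closed under differentiation. It is therefore spanned by an element of maximal degree and its successive derivatives. As it contains $x$,
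\begin{equation}
\label{polynomials}
\ab=\langle1,x,\dots,x^{n-1}\rangle\qquad\mbox{for some } n\ge2 .
\end{equation}
If $U=\CC$, then $\g=\langle y,1,x,\dots,x^{n-1}\rangle$, which is isomorphic to ${\cal L}_n$ by {\bf P3}.

Otherwise $U=\langle1,x\rangle$ and $\g=\langle h,y\rangle\oplus\ab$ with $[x,h]=x$. Since also $[x,xy]=x$, we have $h-xy\in C(x)=\CC[x]$. As $1\in\g$, we may subtract a scalar from $h$ and assume that $h=xy+xF(x)$ for some polynomial $F$. Then
\[
[h,y]-y=F(x)+xF'(x)
\]
lies in $\g\cap\CC[x]=\ab$. This polynomial has the same degree as $F$, so $F(x)\in\ab$ by (\ref{polynomials}). Putting $z=y+F(x)$, we obtain $[x,z]=1$, $h=xz$ and
\[
\g=\langle xz,z,1,x,\dots,x^{n-1}\rangle ,
\]
which is isomorphic to $\tilde{\cal L}_n$ by {\bf P3}. QED

\medskip

Theorems \ref{nonsolvable} and \ref{solvable}, together with the examples of section 3, prove Theorem \ref{main}.

\end{document}
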